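\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Sp{\mathbb{S}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\E{\mathcal{E}}
\def\Q{\mathcal{Q}}
\def\G{\mathcal{G}}
\def\one{\mathbf{1}}
\def\dist{\mathrm{dist}}
\def\vphi{\varphi}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remarks}

\title{Fractional diffusion limit in a frozen random medium:\\ The optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-speed linear Boltzmann equation in a fixed realization of a stationary random medium whose free paths have a power tail of index $\alpha\in(1,2)$. Models that treat successive flights as independent predict a fractional diffusion equation of order $\alpha$. We prove that this prediction fails for every stationary ergodic bounded cross-section: in dimension $N\geq2$, no macroscopic motion takes place on the time scale $\eps^{-\gamma}$ if $\gamma<\gamma_*=\alpha+\frac{(\alpha-1)(2-\alpha)}{N+\alpha-2}$. The exponent $\gamma_*$ is optimal. Fractional diffusion can nevertheless occur. For $N\geq3$ and each $\gamma\in(\gamma_*,2)$, we construct a medium obeying the same tail bound whose almost sure limit is the fractional heat equation of order $\gamma$. Both proofs use the auxiliary test function of Mellet's moments method.
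\end{abstract}

\paragraph{Mathematics Subject Classification (2020):} 82C70, 35B27, 35R11, 60K37

\paragraph{Keywords:} Radiative transfer, quenched disorder, L\'evy glass, non-classical transport, fractional diffusion, stochastic homogenization.

\section{Introduction}
We are interested in the limit $\eps\to0$ in the transport equation
\begin{equation}\label{eq:kin}
\left\{
\begin{array}{ll}
\eps^\gamma\pa_tf^\eps+\eps v\cdot\na_xf^\eps=\sigma(x/\eps)\,(\la f^\eps\ra-f^\eps)\quad& x\in\RR^N,\ v\in\Sp,\ t>0\\[4pt]
f^\eps(x,v,0)=f_0(x,v)& x\in\RR^N,\ v\in\Sp.
\end{array}
\right.
\end{equation}
Here $\Sp$ is the unit sphere, $dv$ is its uniform probability measure and $\la f\ra=\int_\Sp f\,dv$. The cross-section $\sigma$ is a bounded stationary random field, which is sampled once and does not depend on $\eps$. Equation (\ref{eq:kin}) describes, over distances $\eps^{-1}$ and times $\eps^{-\gamma}$, the propagation of light in a disordered material.

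The optical distance between two points and the mean direct transmission of the medium are
$$
\tau(x,y)=\int_{[x,y]}\sigma,\qquad T(r)=\EE\int_\Sp e^{-\tau(0,rv)}\,dv,
$$
the first integral being taken with respect to arc length. A flight issued from a typical collision is longer than $r$ with probability $-T'(r)/\EE\sigma(0)$. When the medium has nearly transparent regions of all sizes, this probability may decay like $r^{-\alpha}$ with $1<\alpha<2$. Then $T(r)$ is of order $r^{1-\alpha}$ and the flights have infinite variance. The question is whether the density $\rho^\eps=\la f^\eps\ra$ then obeys, in the limit, an equation of the form
\begin{equation}\label{eq:frac}
\pa_t\rho+\kappa(-\Delta)^{\gamma/2}\rho=0,
\end{equation}
and for which $\gamma$. We use the normalization
$$
(-\Delta)^{\gamma/2}\vphi(x)=c_{N,\gamma}\,\mathrm{PV}\int_{\RR^N}\frac{\vphi(x)-\vphi(y)}{|x-y|^{N+\gamma}}\,dy .
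$$

Power law free paths were proposed as a model for clouds by A.~Davis and A.~Marshak \cite{DM}, and they were engineered in the ``L\'evy glasses'' of P.~Barthelemy, J.~Bertolotti and D.~Wiersma \cite{BBW}. The usual theory draws each flight independently of the previous ones. This leads to L\'evy walks \cite{ZDK}, or to the non-classical transport equation of E.~Larsen and R.~Vasques \cite{LV}. For the latter, M.~Frank and W.~Sun \cite{FS} proved a fractional diffusion limit of order $\gamma=\alpha$.

In an actual sample the flights are correlated, since a particle can cross the same transparent region many times. The effect of these correlations has been debated. The simulations of \cite{BBVLW} suggested that it is weak in dimensions two and three (see also \cite{ZDK}), whereas \cite{BBV,GAB,BUV} found clear departures from the L\'evy walk exponents. The closest rigorous result that we know of is one-dimensional: A.~Bianchi, G.~Cristadoro, M.~Lenci and M.~Ligab\`o \cite{BCLL} obtained a quenched Gaussian limit for a walk among scatterers separated by independent gaps of finite mean. In higher dimensions, diffusion limits are known for periodic coefficients \cite{GM} and for a fixed family of transparent inclusions \cite{BBGS}.

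Fractional limits of kinetic equations go back to A.~Mellet, S.~Mischler and C.~Mouhot \cite{MMM} and to M.~Jara, T.~Komorowski and S.~Olla \cite{JKO}. There, as in \cite{M,BMP}, the anomaly originates in the velocity variable, through a heavy-tailed equilibrium or a degenerate collision frequency. In \cite{BGM} the fractional operator acts on the boundary. To our knowledge, (\ref{eq:frac}) had not been derived from (\ref{eq:kin}) in any stationary medium, and the value $\gamma=\alpha$ had not been excluded.

\smallskip

We address both points. Our main tool is taken from A.~Mellet \cite{M}: the kinetic equation is tested against the solution $\chi$ of
$$
\sigma\chi-v\cdot\na_x\chi=\sigma\phi .
$$
In \cite{M}, the collision frequency is smooth, bounded below and slowly varying, and this produces a symmetric jump kernel whose limit is computed explicitly. The identity behind this remains exact for a rough $\sigma$ that is allowed to vanish. We use it first to reduce the problem to an estimate on the visibility between points of the medium, which we prove for all stationary media. We use it a second time to compute the current carried by a long transparent fibre, and we obtain (\ref{eq:frac}) by assembling such fibres.

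Several other ingredients are borrowed. The visibility estimate combines Frostman's construction and the Riesz energy method for projections (see \cite{Mat}), the Fourier computation behind averaging lemmas \cite{GLPS}, and the Rademacher--Menshov decomposition. That highly conducting fibres create nonlocal terms is known in elliptic homogenization, from the work of E.~Khruslov \cite{K}, M.~Bellieud and G.~Bouchitt\'e \cite{BB}, and M.~Camar-Eddine and P.~Seppecher \cite{CS}. In those papers the material is redesigned for each $\eps$. Here a single medium has to serve at all scales.

\smallskip

The results are stated in Section \ref{sec:results}. Theorem \ref{thm:1} is proved in Section \ref{sec:proof1} and Theorem \ref{thm:2} in Section \ref{sec:proof2}. The appendix contains some Poincar\'e inequalities and the proof of Proposition \ref{prop:escape}.

\section{Main results}\label{sec:results}
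\subsection{General stationary media}
Throughout the paper, $f_0\geq0$ belongs to $L^1\cap L^\infty(\RR^N\times\Sp)$ and $\rho_0=\la f_0\ra$. The exceptional null sets below do not depend on $f_0$. We make two assumptions on the medium.

\medskip
\noindent{\bf Assumption (A)} {\it The field $\sigma$ is jointly measurable, stationary and ergodic under the translations of $\RR^N$, and $0\leq\sigma\leq1$.}

\medskip
\noindent{\bf Assumption (B)} {\it There are $\alpha\in(1,2)$ and $C_0$ such that $T(r)\leq C_0r^{1-\alpha}$ for all $r>0$.}

\medskip
No mixing property is required, and nothing is assumed about the shape of the transparent regions. We set $\beta=\frac{N-1}{N+\alpha-2}$ and
\begin{equation}\label{eq:gstar}
\gamma_*=\alpha+\frac{(\alpha-1)(2-\alpha)}{N+\alpha-2}=2-\beta(2-\alpha)=N+1-N\beta .
\end{equation}
For $N\geq2$ we have $\alpha<\gamma_*<2$.

\begin{theorem}\label{thm:1}
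Let $N\geq2$, suppose that (A) and (B) hold, and let $0<\gamma<\gamma_*$. Then, almost surely, $\rho^\eps$ converges weak-$*$ in $L^\infty(\RR^N\times(0,\infty))$ to the time-independent function $\rho_0(x)$.
\end{theorem}

In particular, nothing moves on the time scale $\eps^{-\alpha}$ of the independent flights model. The threshold cannot be raised:

\begin{proposition}\label{prop:escape}
Let $N\geq2$ and $\alpha\in(1,2)$. There is a medium satisfying (A), with $c\,r^{1-\alpha}\leq T(r)\leq Cr^{1-\alpha}$ for $r\geq1$, such that almost surely $\rho^\eps\to0$ in $L^1_{loc}(\RR^N\times[0,\infty))$ for every $\gamma>\gamma_*$.
\end{proposition}

\subsection{Media with a fractional diffusion limit}
In dimension three and higher, every order between $\gamma_*$ and $2$ is attained by a fractional diffusion limit.

\begin{theorem}\label{thm:2}
Let $N\geq3$, $\alpha\in(1,2)$ and $\gamma\in(\gamma_*,2)$. There exist $\kappa>0$ and a medium satisfying (A) and (B), with $\sigma$ positive and Lipschitz, with the following property. Almost surely, $f^\eps$ converges weak-$*$ in $L^\infty(\RR^N\times\Sp\times(0,\infty))$ to the solution $\rho(x,t)$ of
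$$
\left\{
\begin{array}{l}
\pa_t\rho+\kappa(-\Delta)^{\gamma/2}\rho=0\\[4pt]
\rho(x,0)=\rho_0(x).
\end{array}
\right.
$$
\end{theorem}

\begin{remark}
(i) For $N=3$ and $\alpha=3/2$, we find $\gamma_*=8/5$. Formula (\ref{eq:gstar}) gives $2$ when $N=1$, in agreement with \cite{BCLL}, and it tends to $\alpha$ as $N\to\infty$.

(ii) Since $\gamma_*\to1$ as $\alpha\to1$, each order $\gamma\in(1,2)$ occurs in some three-dimensional medium. These media are built for the purpose, and they are not packings of spheres.

(iii) We do not decide whether (\ref{eq:frac}) can arise at the endpoint $\gamma=\gamma_*$, or in dimension two with $\gamma>\gamma_*$.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof1}
The first three steps are valid for every $\gamma>0$ and will be used again in Section \ref{sec:proof2}. They turn (\ref{eq:kin}) into an identity for a nonlocal quadratic form. In the fourth step we deduce the theorem from a geometric estimate, whose proof closes the section. We write $B_r=B(0,r)$.

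\paragraph{Step 1: A priori estimates.}
The mild solution of (\ref{eq:kin}) has constant mass and satisfies $0\leq f^\eps\leq\|f_0\|_{L^\infty}$. We fix $\psi\in\mathcal D([0,\infty))$, average in time and return to the microscopic variable:
\begin{gather*}
F(x,v)=\int_0^\infty\psi(t)f^\eps(\eps x,v,t)\,dt,\qquad u=\la F\ra,\\
G(x,v)=\psi(0)f_0(\eps x,v)+\int_0^\infty\psi'(t)f^\eps(\eps x,v,t)\,dt .
\end{gather*}
These functions are bounded by $C$ in $L^\infty$ and by $C\eps^{-N}$ in $L^1$, and
\begin{equation}\label{eq:F}
v\cdot\na_xF+\sigma(F-u)=\eps^\gamma G .
\end{equation}
Multiplication by $F$ gives
\begin{equation}\label{eq:diss}
\int\sigma\la|F-u|^2\ra\,dx\leq C\eps^{\gamma-N}.
\end{equation}
For $\vphi\in\mathcal D(\RR^N)$ we write $\vphi_\eps(x)=\vphi(\eps x)$. The quantity to be computed in the limit is
\begin{equation}\label{eq:X}
X^\eps:=\eps^N\int\la G\ra\vphi_\eps\,dx=\psi(0)\int\rho_0\vphi\,dx+\int_0^\infty\!\!\int\psi'\rho^\eps\vphi\,dx\,dt .
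\end{equation}

\paragraph{Step 2: The auxiliary problem.}
Since $T(r)\to0$, almost surely almost every half-line has infinite optical length. For bounded $\phi(x)$, the function
$$
\chi[\phi](x,v)=\int_0^\infty\sigma(x+sv)\,e^{-\tau(x,x+sv)}\phi(x+sv)\,ds
$$
is therefore an average of $\phi$. It is Lipschitz along lines and solves
\begin{equation}\label{eq:aux}
\sigma\chi-v\cdot\na_x\chi=\sigma\phi .
\end{equation}

\begin{lemma}\label{lem:chi}
The following holds almost surely. If $\phi^\eps$ is supported in $B_{C/\eps}$, $|\phi^\eps|\leq C$ and $|\na\phi^\eps|\leq C\eps$, then $\eps^N\|\chi[\phi^\eps]-\phi^\eps\|_{L^1(\RR^N\times\Sp)}\to0$.
\end{lemma}

\begin{proof}
We have
$$
|\chi[\phi^\eps]-\phi^\eps|(x,v)\leq\int_0^\infty\sigma(x+sv)e^{-\tau(x,x+sv)}|\phi^\eps(x+sv)-\phi^\eps(x)|\,ds .
$$
Fix an integer $r$. The part $s\leq r$ is at most $C\eps r$ and is supported in $B_{C/\eps+r}$. The $L^1$ norm of the part $s>r$ is at most $\int|\phi^\eps|a_r\,dx$, where
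$$
a_r(x)=\int_\Sp\Big[e^{-\tau(x,x+rv)}+\sigma(x)\int_r^\infty e^{-\tau(x,x-sv)}\,ds\Big]dv .
$$
By stationarity, $\EE[\sigma(0)e^{-\tau(0,-sv)}]=\EE[\sigma(sv)e^{-\tau(0,sv)}]$, so $\EE a_r(0)=2T(r)$. The ergodic theorem bounds the upper limit in the statement by $CT(r)$, and $r$ is arbitrary.
\end{proof}

\paragraph{Step 3: Weak formulation.}
In polar coordinates, $\sigma(x)\la\chi[\phi]\ra(x)=\int K(x,y)\phi(y)\,dy$ with
$$
K(x,y)=\frac{\sigma(x)\sigma(y)\,e^{-\tau(x,y)}}{\omega_N|x-y|^{N-1}},\qquad\int K(x,y)\,dy=\sigma(x),
$$
where $\omega_N$ is the area of the sphere. This kernel is symmetric. We set
$$
\E(u,\phi)=\frac12\iint K(x,y)\,(u(y)-u(x))(\phi(y)-\phi(x))\,dx\,dy,\qquad\E(u)=\E(u,u).
$$
Multiply (\ref{eq:F}) by $\chi[\phi]$ and integrate by parts along lines, which is allowed because $F$ and $v\cdot\na_xF$ are integrable. By (\ref{eq:aux}), the left hand side becomes $\int\sigma u\,(\phi-\la\chi[\phi]\ra)\,dx$. Hence
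\begin{equation}\label{eq:weak}
\E(u,\phi)=\eps^\gamma\int\la G\,\chi[\phi]\ra\,dx\qquad\mbox{for all bounded }\phi .
\end{equation}
The choice $\phi=u$ gives
\begin{equation}\label{eq:energy}
\E(u)\leq C\eps^{\gamma-N}.
\end{equation}
Formally, the radial average of $\EE K$ is $T''(r)/(\omega_Nr^{N-1})$, which is of order $r^{-N-\alpha}$ for a pure power tail. Replacing $K$ by its expectation would thus lead to the order $\alpha$. The next step shows that the realizations of $K$ behave differently.

\paragraph{Step 4: Passage to the limit.}
For bounded $g$ with compact support, we introduce the nonnegative quadratic form
\begin{equation}\label{eq:Q}
\begin{split}
\Q(g)&=\frac12\iint K(x,y)\Big(\int_{[x,y]}g\Big)^2dx\,dy\\
&=\int_\Sp\int_{\RR^N}\int_0^\infty e^{-\tau(x,x+sv)}g(x)g(x+sv)\,ds\,dx\,dv .
\end{split}
\end{equation}
To get the second expression, one expands the square on each line and integrates out the two endpoints. If $\phi$ is Lipschitz and $|\na\phi|\leq g$ a.e., then $\E(\phi)\leq\Q(g)$.

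\begin{proposition}\label{prop:vis}
Let $\gamma<\gamma_*$ and $\Lambda_n=[-2^n,2^n)^N$. There are random sets $\G_n\subset\Lambda_n$ such that, almost surely as $n\to\infty$:

(i) $\Lambda_n\setminus\G_n$ is a finite union of dyadic cubes whose sides add up to $o(2^n)$;

(ii) $\Q(\one_{\G_n})=o(2^{n(N+2-\gamma)})$.
\end{proposition}

Let us admit this for now. Take $\vphi$ supported in $B_A$ and $n$ such that $2^{n-1}<2A/\eps\leq2^n$. Let $P_i$ be the projection of $\Lambda_n\setminus\G_n$ on the $i$-th axis, and define
$$
U_i(x)=\int_0^{x_i}\one_{\RR\setminus P_i}(s)\,ds,\qquad\phi^\eps(x)=\vphi(\eps U(x)).
$$
By (i), $\eps|U(x)-x|\to0$ uniformly. So $\phi^\eps-\vphi_\eps\to0$ uniformly, and $\phi^\eps$ is supported in $\Lambda_n$ for small $\eps$. As $U$ is constant on each cube of $\Lambda_n\setminus\G_n$, we have $|\na\phi^\eps|\leq C\eps\one_{\G_n}$, and (ii) gives $\E(\phi^\eps)=o(\eps^{\gamma-N})$. Lemma \ref{lem:chi}, (\ref{eq:weak}) and (\ref{eq:energy}) now imply
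$$
|X^\eps|\leq\eps^{N-\gamma}\E(u)^{1/2}\E(\phi^\eps)^{1/2}+o(1)\longrightarrow0 .
$$
By (\ref{eq:X}), every weak-$*$ limit of $\rho^\eps$ solves $\pa_t\rho=0$ with initial value $\rho_0$. This is Theorem \ref{thm:1}.

\medskip

We turn to Proposition \ref{prop:vis}. The idea is to write $\one_{\G_n}$ as a function dominated by a multiple of $\sigma$, plus an oscillating function. The two parts are estimated by the following lemma, in which
$$
\mathcal I(g,g')=\iint\frac{g(x)g'(y)}{|x-y|^{N-1}}\,dx\,dy,\qquad\mathcal I(g,g)=c\int\frac{|\widehat g(\xi)|^2}{|\xi|}\,d\xi .
$$

\begin{lemma}\label{lem:Q}
(i) If $0\leq g\leq a\sigma$ for a constant $a$, then $\Q(g)\leq a\int g$.

(ii) If the support of $g$ has diameter at most $2^n$, with $n\geq1$, then
$$
\Q(g)\leq Cn^2\big(\|g\|_{L^2}^2+\mathcal I(g,g)\big),
$$
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Part (i) follows from the second expression in (\ref{eq:Q}).

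For (ii), fix a line and place on it a Poisson point process of intensity $\sigma$. Two points $s,t$ of the line lie in the same gap of this process with probability $e^{-\tau(s,t)}$. Thus $\iint e^{-\tau(s,t)}g(s)g(t)\,ds\,dt$ is the expectation of $\sum_I(\int_Ig)^2$, where $I$ runs over the gaps. We bound this sum for an arbitrary family of disjoint intervals, which we may take of length at most $2^n$.

Consider the dyadic intervals $D$ of lengths $1,2,\dots,2^n$, all translated by the same $t_0\in[0,2^n)$. Each $I$ is a disjoint union of at most two such intervals of each length and of a remainder of measure at most $2$. By the Cauchy--Schwarz inequality,
$$
\sum_I\Big(\int_Ig\Big)^2\leq(2n+3)\Big[2\int g^2+\sum_D\Big(\int_Dg\Big)^2\Big].
$$
We average over $t_0$ and integrate over all lines. The intervals of length $r$ contribute
\begin{align*}
\frac1r\int_\Sp\int_{\RR^N}\Big(\int_0^rg(x+sv)\,ds\Big)^2dx\,dv
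&\leq C\int|\widehat g(\xi)|^2\int_\Sp\min\Big(r,\frac1{r(\xi\cdot v)^2}\Big)dv\,d\xi\\
&\leq C\,\mathcal I(g,g),
\end{align*}
because $\{v:|\xi\cdot v|\leq t|\xi|\}$ has measure at most $Ct$ when $N\geq2$. There are $n+1$ values of $r$.
\end{proof}

In the rest of this section, ``cube'' means a dyadic cube of side $l(Q)\geq1$. We define functions $\mu_Q$ by Frostman's recursion. For a unit cube, $\mu_Q=\sigma\one_Q$. For a larger cube, we add the functions of its $2^N$ children. If the integral of the sum exceeds $l(Q)^{N-1}$, we multiply the sum by the constant that brings the integral down to this value. Put $h(Q)=\int\mu_Q$. By induction,
\begin{equation}\label{eq:frost}
0\leq\mu_Q\leq\sigma\one_Q,\qquad\int_{Q'}\mu_Q\leq l(Q')^{N-1}\quad\mbox{for every cube }Q',
\end{equation}
and there is a family (possibly empty) of disjoint cubes $Q_i\subset Q$ with
\begin{equation}\label{eq:cut}
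h(Q)=\sum_il(Q_i)^{N-1}+\int_{Q\setminus\bigcup Q_i}\sigma .
\end{equation}
We say that $Q$ is \emph{opaque} if $h(Q)\geq c_0\,l(Q)^{N-1}$.

\begin{lemma}\label{lem:opaque}
If $c_0=c_0(N)$ is small enough, then $\PP(Q\mbox{ is not opaque})\leq2T(l(Q)/4)$.
\end{lemma}

\begin{proof}
Let $l=l(Q)$, let $\frac12Q$ be the concentric cube of side $l/2$, and fix $v$. For $x\in\frac12Q$, the segment $[x,x+lv/4]$ lies in $Q$. The points $x$ for which it meets $Q_i$ form a set of measure at most $Cl\,l(Q_i)^{N-1}$. When it meets no $Q_i$, we use $1-e^{-\tau}\leq\tau$. By (\ref{eq:cut}),
$$
\int_{\frac12Q}\big(1-e^{-\tau(x,x+lv/4)}\big)\,dx\leq Cl\,h(Q).
$$
If $Q$ is not opaque and $c_0$ is small, the average of $e^{-\tau(x,x+lv/4)}$ over $\frac12Q\times\Sp$ is therefore at least $1/2$. This average has expectation $T(l/4)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vis}]
By (\ref{eq:gstar}), we can choose $\beta'\in(\beta,1)$ with $\gamma<2-\beta'(2-\alpha)$. Let $m=\lceil\beta'n\rceil$, and let $\G_n$ be the union of the opaque cubes of side $2^m$ contained in $\Lambda_n$. By Lemma \ref{lem:opaque}, the sum of the sides of the remaining ones, divided by $2^n$, has expectation at most
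$$
C\,2^{(n-m)(N-1)}2^{m(1-\alpha)}\leq C\,2^{-n(\beta'-\beta)(N+\alpha-2)}.
$$
This is summable in $n$, which proves (i).

For $x\in\G_n$, let $Q(x)$ be the smallest opaque cube containing $x$. Let $E_Q=\{x\in\G_n:Q(x)=Q\}$, and let $E_j$ be the union of the sets $E_Q$ with $l(Q)=2^j$. The sets $E_0,\dots,E_m$ partition $\G_n$. If $j\geq1$ and $x\in E_j$, the cube of side $2^{j-1}$ containing $x$ is not opaque. Hence
\begin{equation}\label{eq:Ej}
\EE|E_j|\leq C\,2^{nN}2^{j(1-\alpha)},\qquad0\leq j\leq m .
\end{equation}
We now move the mass of each $E_Q$ onto the scatterers of $Q$. With sums running over the opaque cubes of side $2^j$, we write
$$
\one_{E_j}=g_j+d_j,\qquad g_j=\sum_Q\frac{|E_Q|}{h(Q)}\mu_Q,\qquad d_j=\sum_Qd_Q,\qquad d_Q=\one_{E_Q}-\frac{|E_Q|}{h(Q)}\mu_Q .
$$
Since $|E_Q|/h(Q)\leq C2^j$, we have $0\leq g_j\leq C2^j\sigma$. Also $\int g_j=|E_j|$. Therefore
$$
\Q(g_j)+\|d_j\|^2_{L^2}\leq C2^j|E_j| .
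$$
Summing (\ref{eq:frost}) over dyadic annuli, and using $\mu_Q\leq1$ at distance less than $1$, we get $\int\mu_Q(y)|x-y|^{1-N}dy\leq C(1+j)$ for all $x$. As $\|d_Q\|_{L^1}\leq2|E_Q|$, it follows that
$$
|\mathcal I(d_Q,d_{Q'})|\leq C(1+j)2^j|E_Q| .
$$
We use this bound when $Q$ and $Q'$ coincide or touch. In the other cases, we use that $d_Q$ and $d_{Q'}$ both have integral zero, so that the kernel can be differentiated once in each variable:
$$
|\mathcal I(d_Q,d_{Q'})|\leq C\,\frac{2^{2j}\,|E_Q|\,2^{jN}}{\dist(Q,Q')^{N+1}} .
$$
The sum of these last terms over $Q'$ is at most $C2^j|E_Q|$. Thus $\mathcal I(d_j,d_j)\leq C(1+j)2^j|E_j|$, and Lemma \ref{lem:Q} gives $\Q(\one_{E_j})\leq Cn^32^j|E_j|$. Since $\Q^{1/2}$ is a seminorm, (\ref{eq:Ej}) yields
$$
\EE\,\Q(\one_{\G_n})\leq Cn^4\sum_{j\leq m}2^j\,\EE|E_j|\leq Cn^4\,2^{n(N+\beta'(2-\alpha))}.
$$
After division by $2^{n(N+2-\gamma)}$ this is summable, and (ii) follows.
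\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}
The medium has two components. Long transparent fibres, which rarely meet when $N\geq3$, produce the jumps. A nested network of channels brings the particles to the ends of the fibres, and is slightly too slow to contribute to the limit. We keep the notation $F$, $G$, $u$ and $X^\eps$ of Section \ref{sec:proof1}.

\paragraph{Step 1: Construction of the medium.}
A \emph{pore} is a segment $\Gamma$ together with a width $w>0$. Its \emph{profile} is the function $\frac12(w-\dist(x,\Gamma))_+$. To a family of pores we associate
$$
\lambda=\max(1,\ \mbox{supremum of the profiles}),\qquad\sigma=1/\lambda .
$$
If $\lambda(0)$ is finite, then $\lambda$ is $\frac12$-Lipschitz. For a stationary family, Assumption (B) follows from
\begin{equation}\label{eq:tail}
\PP(\lambda(0)\geq t)\leq Ct^{1-\alpha}\qquad\mbox{for all }t>0.
\end{equation}
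Indeed, if $\tau(0,rv)\leq y$, then $\lambda\geq r/(2y)$ on at least half of the segment. By Markov's inequality this has probability at most $C(r/y)^{1-\alpha}$, and it remains to integrate against $e^{-y}dy$.

Let $Z_0\supset Z_1\supset\cdots$ be translates of the lattices $2^k\ZZ^N$, distributed according to the Haar measure of the compact group $\varprojlim\RR^N/2^k\ZZ^N$. Translations act ergodically on this group, since their orbits are dense. For $z\in(1,2)$, the \emph{network of exponent $z$} consists of the nearest neighbor edges of all the lattices $Z_k$, those of $Z_k$ having the width $w_k$ given by
$$
w_k^N=2^{k(N+1-z)} .
$$

We now put
$$
b=\frac{N+1-\gamma}N\in(0,1),\qquad M=\frac2{\gamma-1}>2,
$$
and we take $\delta>0$ small, depending on $N$, $\alpha$ and $\gamma$. The symbol $O(\delta)$ stands for a number bounded by $C(N,\gamma)\delta$. For $\ell\geq1$, let $R=R(\ell)$ be the largest power of $2$ not exceeding $\ell^{1-M\delta}$, and define $w=w(\ell)$ by
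$$
w^N=\ell^{N+1-\gamma-(MN+1)\delta}.
$$
Our medium is made of the following pores.
\begin{itemize}
\item The network of exponent $z=\gamma+\delta$.
\item The \emph{fibres} $W=[p,q]$, of length $\ell=|q-p|\geq\ell_0$ and width $w(\ell)$. The pairs $(p,q)$ form a Poisson process, independent of the network, with intensity
\begin{equation}\label{eq:int}
\frac{\ell}{w^N}\,\frac{dp\,dq}{\ell^{N+\gamma}}=\ell^{-2N+(MN+1)\delta}\,dp\,dq .
\end{equation}
\item Two \emph{leads} of width $w(\ell)$ for each fibre. Write $e=(q-p)/\ell$, $R(\ell)=2^k$ and $p^*=p-3NRe$. The lead at $p$ consists of $[p,p^*]$ and $[p^*,a]$, where $a\in Z_k$ is determined by $p^*\in a+[0,R)^N$. The lead at $q$ is defined in the same way from $q^*=q+3NRe$.
\end{itemize}
Since $z>1$, we can fix $\ell_0$ so large that $w\leq w_k\leq R$ for every fibre.

The Poisson process is mixing, so its product with the network is ergodic and (A) holds. For $r$ a power of $2$, we call pores \emph{of scale $r$} the edges of length $r$, the fibres with $r\leq\ell<2r$, and the leads of these fibres. They have length at most $Cr$ and width at most $Cr^b$, and their mean number per unit volume is at most $Cr^{-N+(MN+1)\delta}$. Hence, for $t>1$,
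$$
\PP(\lambda(0)\geq t)\leq C\sum_{r^b\geq ct}r^{-(N-1)(1-b)+O(\delta)}\leq Ct^{-(N-1)(1-b)/b+O(\delta)} .
$$
By (\ref{eq:gstar}), the hypothesis $\gamma>\gamma_*$ means that $b<\beta$, that is, $(N-1)(1-b)/b>\alpha-1$. So (\ref{eq:tail}) and (B) hold for small $\delta$.

\paragraph{Step 2: Properties of the medium.}
Near a fibre $W$ we write $x=p+te+y$ with $y\perp e$, and we set
\begin{gather*}
C_W=\{0\leq t\leq\ell,\ |y|\leq w\},\qquad S_W=\{x:\dist(x,C_W)\leq w\},\\
\lambda_W(x)=\tfrac12(w-|y|)_+ .
\end{gather*}
Fix an integer $A$ and let $L=2^n$. A fibre is \emph{active} if $\ell\geq L^{1-\delta}$ and $S_W$ meets $B_{AL}$. The symbol $\sum_W$ denotes a sum over the active fibres. We also introduce the measures
$$
\nu_n=L^{\gamma-N}\sum_{\ell\geq L^{1-\delta}}\frac{w^N}\ell\,\delta_{(p/L,\,q/L)},\qquad d\nu=\frac{dx\,dx'}{|x-x'|^{N+\gamma}},
$$
both restricted to $\{\min(|x|,|x'|)\leq A\}$, and the sets $H_\eta=\{\eta\leq|x-x'|\leq1/\eta\}$, where $1/\eta$ is an integer. Finally, $\mathcal P_n$ is the partition of $\RR^N$ into dyadic cubes of side $R(L)/L$.

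\begin{proposition}\label{prop:geo}
If $\delta$ is small enough, the following holds almost surely, for all $A$ and $\eta$, as $n\to\infty$.

(a) For large $n$, the active fibres have $w\leq L$ and their sets $S_W$ are pairwise disjoint. There is a function $\lambda'$, with $1\leq\lambda'\leq L^b$, such that $\lambda=\max(\lambda_W,\lambda')$ on each of these sets.

(b) We have $\sum_W|S_W|=o(L^N)$ and
$$
L^{-2}\int_{B_{AL}\setminus\bigcup S_W}\lambda+\sum_W\Big(L^{-2}w^{N+1}+w^{-2}\int_{S_W}\lambda'\Big)=o(L^{N-\gamma}).
$$

(c) $\limsup_n\int_{H_\eta^c}\min(1,|x-x'|^2)\,d\nu_n\leq C_A\eta^{2-\gamma}$.

(d) For every continuous function $h$,
$$
\sum_{Q\in\mathcal P_n}\Big|\int_{H_\eta\cap\{x\in Q\}}h\,d(\nu_n-\nu)\Big|\longrightarrow0,
$$
and likewise with $\{x'\in Q\}$.
\end{proposition}

This is proved at the end of the section. The role of the network is expressed by the next lemma, which is deterministic (see Appendix \ref{app}).

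\begin{lemma}\label{lem:poinc}
Let $\sigma=1/\lambda$, where $\lambda\geq1$ is $1$-Lipschitz. For every bounded $u$ there is a locally Lipschitz function $\tilde u$, with $|\tilde u|\leq\|u\|_{L^\infty}$, which has the following properties. We write $\tilde u_{x,w}$ for its mean over $B(x,w/2)$, and $I(D)=\int_D\lambda|\na\tilde u|^2$.

(i) $I(\RR^N)+\int\sigma|u-\tilde u|^2\leq C\E(u)$.

(ii) If $w'\leq w$ and $\lambda\geq w/4$ on the $w/2$-neighborhood $D$ of $[x,x']$, then
$$
|\tilde u_{x,w}-\tilde u_{x',w'}|^2\leq C\,\frac{|x-x'|+w}{w'^N}\,I(D).
$$

(iii) If $\lambda$ dominates the profiles of the network of exponent $z$, then for $a\in Z_k$ and $r\geq1$,
$$
2^{-kN}\int_{B(a,r2^k)}|\tilde u-\tilde u_{a,w_k}|^2\leq C_r\,\frac{2^k}{w_k^N}\,I\big(B(a,C_r2^k)\big).
$$
\end{lemma}

By (\ref{eq:diss}), (\ref{eq:energy}) and (i), the function $\Theta=\lambda|\na\tilde u|^2+\sigma\la|F-\tilde u|^2\ra$ satisfies
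\begin{equation}\label{eq:Theta}
\int\Theta\,dx\leq C\eps^{\gamma-N}.
\end{equation}
Since $\lambda\leq C_r/\eps$ on $B_{r/\eps}$ and $\gamma>1$, this implies
\begin{equation}\label{eq:loc}
F(\cdot/\eps,\cdot)-\tilde u(\cdot/\eps)\longrightarrow0\qquad\mbox{in }L^2_{loc}(\RR^N\times\Sp).
\end{equation}
In particular, the weak-$*$ limits of $f^\eps$ do not depend on $v$.

\paragraph{Step 3: Weak formulation.}
We fix a realization for which Proposition \ref{prop:geo} holds, a function $\vphi\in\mathcal D(B_A)$, and $L=2^n$ with $1\leq\eps L<2$. For an active fibre, put
$$
\Delta_W=\vphi_\eps(q)-\vphi_\eps(p),\qquad P_W(x)=\vphi_\eps(p)+t\,\Delta_W/\ell,
$$
and note that $|\Delta_W|\leq C\min(1,\eps\ell)$. We make the test function affine in each active fibre:
$$
\phi^\eps=\vphi_\eps+\sum_W\Big(1-\frac{\dist(x,C_W)}w\Big)_+(P_W-\vphi_\eps).
$$
By (a) and (b), $\|\phi^\eps-\vphi_\eps\|_{L^1}=o(L^N)$. On $C_W$ we have $\na\phi^\eps=(\Delta_W/\ell)\,e$, and on $S_W$ we have $|\na\phi^\eps|\leq C/w$. The points of $S_W\setminus C_W$ where $\lambda_W\neq0$ lie within $2w$ of $p$ or $q$. There $|P_W-\vphi_\eps|\leq C\eps w$, and so $|\na\phi^\eps|\leq C\eps$. Thus (b) gives
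$$
\int_{\RR^N\setminus\bigcup C_W}\lambda|\na\phi^\eps|^2=o(L^{N-\gamma}).
$$
The current $J=\la vF\ra=\la v(F-u)\ra$ satisfies $\mathrm{div}\,J=\eps^\gamma\la G\ra$, and $\int\sigma|J|^2\leq CL^{N-\gamma}$ by (\ref{eq:diss}). We test this equation with $\phi^\eps$ and apply the Cauchy--Schwarz inequality outside the cylinders:
$$
X^\eps=-\eps^{N-\gamma}\sum_W\frac{\Delta_W}\ell\int_{C_W}J\cdot e\,dx+o(1).
$$
Let $\sum_W^\eta$ denote the sum over the active fibres with $\eta L\leq\ell\leq L/\eta$. For the other ones we use the Cauchy--Schwarz inequality again, with $\int_{C_W}\lambda\leq Cw^N\ell+\int_{S_W}\lambda'$. Since $\Delta_W=0$ unless $p$ or $q$ is in $B_{AL}$, properties (b) and (c) yield
\begin{equation}\label{eq:X2}
\limsup_{\eps\to0}\Big|X^\eps+\eps^{N-\gamma}\sum\nolimits_W^\eta\frac{\Delta_W}\ell\int_{C_W}J\cdot e\,dx\Big|\leq C\eta^{1-\gamma/2}.
\end{equation}

\paragraph{Step 4: The auxiliary problem in a fibre.}
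To compute these currents, we solve (\ref{eq:aux}) in the infinite cylinder $\{|y|<w\}$, with the cross-section $1/\lambda_W$ and with $\phi=t$. The solution is $\chi=t+\xi$, where
$$
\xi(x,v)=(v\cdot e)\int_0^{s_*}\exp\Big(-\int_0^s\frac{ds'}{\lambda_W(x+s'v)}\Big)ds
$$
and $s_*$ is the exit time from the cylinder. From $\lambda_W(x+s'v)\leq\lambda_W(x)+s'/2$ we get $|\xi|\leq2\lambda_W$, and differentiation gives
$$
v\cdot\na_x\xi=\xi/\lambda_W-v\cdot e .
$$
The extension of $\xi$ by zero is therefore Lipschitz along lines. The function $\xi$ does not depend on $t$, and it is odd under the reflection that reverses $v\cdot e$. Hence $\la\xi\ra=0$. By scaling,
$$
\int_{|y|<w}\la(v\cdot e)\,\xi\ra\,dy=\kappa_Nw^N,
$$
where $\kappa_N>0$ depends only on $N$.

We multiply (\ref{eq:F}) by $\zeta(t)\xi$, with $\zeta(t)=\min(1,t/w,(\ell-t)/w)_+$. Using $\la\xi\ra=0$, we obtain
\begin{align*}
\int_{C_W}\zeta\,J\cdot e={}&\int_{C_W}\zeta'\la(v\cdot e)\,\xi F\ra\\
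&+\int_{C_W}\zeta\Big(\frac1{\lambda_W}-\frac1\lambda\Big)\la\xi(F-u)\ra+\eps^\gamma\int_{C_W}\zeta\la\xi G\ra .
\end{align*}
The first term on the right equals $\kappa_Nw^N(F_p-F_q)$. Here $F_p$ is the mean of $F$ for a probability density on $\{0\leq t\leq w,\ |y|\leq w\}\times\Sp$ which is bounded by $Cw^{-N-1}\lambda_W$, and $F_q$ is the corresponding mean at the other end. Let $D_W$ be the subset of $C_W$ where $\zeta\neq1$ or $\lambda\neq\lambda_W$. We arrive at Ohm's law for the fibre:
$$
\Big|\int_{C_W}J\cdot e-\kappa_Nw^N(F_p-F_q)\Big|\leq C\int_{D_W}\la|F-u|\ra+C\eps^\gamma w|C_W| .
$$
By (a), $\int_{D_W}\lambda\leq Cw^{N+1}+\int_{S_W}\lambda'$. After multiplication by $|\Delta_W|/\ell$ and summation, (\ref{eq:diss}) and (b) show that the errors add up to at most
$$
CL^{(N-\gamma)/2}\Big(\eps^2\sum_W\int_{D_W}\lambda\Big)^{1/2}+C\eps^\gamma\sum_W|C_W|=o(L^{N-\gamma}).
$$
So (\ref{eq:X2}) becomes
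\begin{equation}\label{eq:X3}
\limsup_{\eps\to0}\Big|X^\eps-\kappa_N\,\eps^{N-\gamma}\sum\nolimits_W^\eta\frac{w^N}\ell(F_q-F_p)\Delta_W\Big|\leq C\eta^{1-\gamma/2}.
\end{equation}

\paragraph{Step 5: Passage to the limit in (\ref{eq:X3}).}
We keep $\eta$ fixed for the moment, and constants may depend on it. For the fibres in (\ref{eq:X3}), $R$ and $w$ are comparable to $R(L)$ and $w(L)$. Let $Q\in\mathcal P_n$ contain $p/L$, and let $\tilde u_Q$ be the mean of $\tilde u$ over the dilated cube $LQ$. We claim that
\begin{equation}\label{eq:end}
|F_p-\tilde u_Q|^2\leq\vartheta_Q^2:=C\,\frac{R(L)}{w(L)^N}\int_{Q^*}\Theta,
\end{equation}
where $Q^*$ is the cube of side $CR(L)$ concentric with $LQ$. We pass from $F_p$ to $\tilde u_Q$ in four moves, each of which obeys this bound.
\begin{itemize}
\item We replace $F$ by $\tilde u$ in the definition of $F_p$. The density is at most $Cw^{-N}$, and $\sigma\geq1/R$ on $S_W$ by (a), since $L^b\leq R$ for large $L$.
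\item We replace the resulting mean by $\tilde u_{p,w}$. Let $x$ be in the support of the density and $x'\in B(p,w/2)$. As $\lambda_W$ is concave in the cylinder, $\lambda\geq\lambda_W(x)/2$ on $[x,x']$. Integrating $\na\tilde u$ along these segments gives
$$
w^{-2N-1}\iint\lambda_W(x)|\tilde u(x)-\tilde u(x')|^2dx\,dx'\leq Cw^{1-N}I(B(p,2w)).
$$
\item We follow the lead up to its vertex $a\in Z_k$, and then change the width from $w$ to $w_k\leq R$. This takes three applications of Lemma \ref{lem:poinc}(ii).
\item We compare $\tilde u_{a,w_k}$ with $\tilde u_Q$ by Lemma \ref{lem:poinc}(iii), using $w\leq w_k$.
\end{itemize}
This proves (\ref{eq:end}), and the same holds at $q$. The cubes $Q^*$ have bounded overlap, so (\ref{eq:Theta}) gives
$$
\sum_{Q\in\mathcal P_n}|Q|\,\vartheta_Q^2\leq C\,\frac{R(L)^{N+1}}{w(L)^N}L^{-\gamma}\leq CL^{-(M-1)\delta}\longrightarrow0 .
$$
Let $\vartheta_n$ and $u_n$ be the functions equal to $\min(1,\vartheta_Q)$ and $\tilde u_Q$ on each $Q\in\mathcal P_n$. Since $F$ and $\tilde u$ are bounded, $|F_p-u_n(p/L)|\leq C\vartheta_n(p/L)$. By (d) with $h=1$,
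$$
\int_{H_\eta}\big(\vartheta_n(x)+\vartheta_n(x')\big)\,d\nu_n=\int_{H_\eta}\big(\vartheta_n(x)+\vartheta_n(x')\big)\,d\nu+o(1)\longrightarrow0 .
$$
Up to $o(1)$, the term subtracted from $X^\eps$ in (\ref{eq:X3}) is thus
\begin{equation}\label{eq:sum}
\kappa_N(\eps L)^{N-\gamma}\int_{H_\eta}\big(u_n(x')-u_n(x)\big)\big(\vphi(\eps Lx')-\vphi(\eps Lx)\big)\,d\nu_n .
\end{equation}

Take a sequence $\eps\to0$ along which $f^\eps\rightharpoonup\rho$ and $\eps L\to r\in[1,2]$, and let $\bar u=\int_0^\infty\psi\rho\,dt\in L^1\cap L^\infty$. By (\ref{eq:loc}), $u_n\rightharpoonup\bar u(r\,\cdot)$ weak-$*$. The masses $\nu_n(H_\eta)$ are bounded, so we may replace $\eps L$ by $r$ in (\ref{eq:sum}). The functions $u_n$ are bounded and constant on the cubes of $\mathcal P_n$, so (d) allows us to replace $\nu_n$ by $\nu$. After a dilation, the limit of (\ref{eq:sum}) is
$$
2\kappa_N\int\bar u(x)\int_{r\eta\leq|x-x'|\leq r/\eta}\frac{\vphi(x)-\vphi(x')}{|x-x'|^{N+\gamma}}\,dx'\,dx .
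$$
As $\eta\to0$, the inner integral converges uniformly to the principal value. With $\kappa=2\kappa_N/c_{N,\gamma}$, we conclude from (\ref{eq:X}) and (\ref{eq:X3}) that
$$
\psi(0)\int\rho_0\vphi\,dx+\int_0^\infty\!\!\int\psi'\rho\,\vphi\,dx\,dt=\kappa\int_0^\infty\!\!\int\psi\rho\,(-\Delta)^{\gamma/2}\vphi\,dx\,dt .
$$
The Fourier transform shows that this problem has only one solution in $L^\infty(0,\infty;L^2(\RR^N))$, so the whole family converges. Theorem \ref{thm:2} is now reduced to Proposition \ref{prop:geo}.

\begin{proof}[Proof of Proposition \ref{prop:geo}]
It suffices to treat fixed $A$ and $\eta$. We use repeatedly that nonnegative random variables with summable expectations tend to zero almost surely; in particular, integer-valued ones are eventually zero.

Consider a stationary family of pores with mean number $\iota$ per unit volume, lengths at most $d$ and widths at most $w$. The sum of their profiles at a given point has mean at most $C\iota(d+w)w^N$. The mean number of those whose segment comes within distance $\varrho$ of a given segment of length $d'\geq0$ is at most
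\begin{equation}\label{eq:count}
C\iota\,(d+\varrho)(d'+\varrho)\varrho^{N-2},
\end{equation}
as one sees from the volume of the $\varrho$-neighborhood of a parallelogram. In our medium, the mean sum of the profiles is thus at most
\begin{equation}\label{eq:means}
\begin{array}{ll}
Cr^{2-\gamma}&\mbox{for all the pores of scale }r,\\[3pt]
CR^{2-\gamma-\delta}&\mbox{for the edges of length $R$ and the leads with }R(\ell)=R .
\end{array}
\end{equation}
For the leads, we used $\ell^{2-\gamma}R/\ell=R^{2-\gamma}(R/\ell)^{\gamma-1}\leq R^{2-\gamma}\ell^{-2\delta}$, which is the reason for our choice of $M$.

\smallskip
\emph{The active fibres.} By (\ref{eq:count}), the mean number of active fibres of scale $r$ is at most $Cr^{-N+(MN+1)\delta}(r+L)(L+r^b)^{N-1}$. Let $L_1=L^{1+(MN+2)\delta}$. For small $\delta$, the sum of these bounds over $r\geq L_1/2$ is at most $CL^{-\delta}$, and the sum over the remaining scales is at most $CL^{O(\delta)}$. Almost surely, for large $n$, there are therefore at most $L^{O(\delta)}$ active fibres, and they satisfy $\ell\leq L_1$ and $w=L^{b+O(\delta)}$. In the expectations below we count only active fibres with $\ell\leq L_1$. Since $b<1$, we already obtain $w\leq L$ and
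\begin{gather*}
\sum_W|S_W|\leq L^{1+b(N-1)+O(\delta)}=o(L^N),\\
L^{-2}\sum_Ww^{N+1}\leq L^{N-\gamma-(1-b)+O(\delta)}=o(L^{N-\gamma}).
\end{gather*}

\emph{Proof of (a).} Let $s=(1-b)/N$, and assume $\delta<s$. We call a pore \emph{coarse} if its scale is at least $L^{1-s}$. We let $\lambda'$ be the maximum of $1$ and of the profiles of the other pores, so that $\lambda'\leq L^b$ for large $L$. By the Mecke formula \cite[Theorem 4.1]{LP}, an expected sum over the fibres is an integral against (\ref{eq:int}), in which the rest of the medium keeps its original law.

Given an active fibre $W$ and a scale $r\geq L^{1-s}$, put $\bar r=\max(r,\ell)$ and $\varrho=C\bar r^{\,b}$. As $b<1-s$, we have $\varrho\leq Cr$. By (\ref{eq:count}), the mean number of pores of scale $r$ within distance $\varrho$ of $W$, other than $W$ and its leads, is at most
$$
Cr^{O(\delta)}(\bar r/r)^{N-1}\,\bar r^{\,-(1-b)(N-2)} .
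$$
Because $N\geq3$, we have $(1-b)(N-2)\geq Ns$. Summation over $r$ and over the active fibres gives at most $CL^{-s+O(\delta)}$, which is summable in $n$. For large $n$, the sets $S_W$ are therefore disjoint, and the only coarse profiles that do not vanish on $S_W$ are those of $W$ and its leads. The second segment of each lead is at distance at least $2NR\geq6w$ from $W$, and the first one prolongs $W$ in a straight line. So the supremum of these profiles on $S_W$ is $\lambda_W$.

\smallskip
\emph{Proof of (b).} For large $n$, the function $\lambda'$ is independent of the active fibres, and $\EE\lambda'(x)\leq CL^{(1-s)(2-\gamma)}$ by (\ref{eq:means}). Using $b(N-3)\leq N-3$, we find
$$
\EE\sum_Ww^{-2}\int_{S_W}\lambda'\leq CL^{1+b(N-3)+(1-s)(2-\gamma)+O(\delta)}\leq CL^{N-\gamma-s(2-\gamma)+O(\delta)},
$$
which settles this term.

On $B_{AL}\setminus\bigcup S_W$, only edges, leads and fibres shorter than $L^{1-\delta}$ contribute to $\lambda$. The edges and leads associated with a given $R$ have width at most $R^b$. Their mean number per unit volume is at most $CR^{-N}\ell^\delta\leq CR^{-N+3\delta/2}$. So the mean number of those with $R>L^{1+\delta}$ whose profile does not vanish on $B_{AL}$ is at most
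$$
C\sum_{R>L^{1+\delta}}R^{3\delta/2}\Big(\frac{L+R^b}R\Big)^{N-1}\leq CL^{-\delta/4},
$$
and for large $n$ there are none. By (\ref{eq:means}), the profiles that remain have a mean sum of at most
$$
CL^{(1+\delta)(2-\gamma-\delta)}+CL^{(1-\delta)(2-\gamma)} .
$$
Both exponents are smaller than $2-\gamma$, because $1<\gamma<2$. Integration over $B_{AL}$ completes the proof of (b).

\smallskip
\emph{Proof of (c) and (d).} By (\ref{eq:int}), $\EE\nu_n$ is the restriction of $\nu$ to $\{|x-x'|\geq L^{-\delta}\}$ for large $n$. The $\nu_n$-mass of $\{|x-x'|>n^2\}$ has mean at most $Cn^{-2\gamma}$, so it tends to zero. The other atoms of $\nu_n$ have mass at most $n^{2N}L^{-(MN+1)\delta}$. For $h$ supported in $\{|x-x'|\leq n^2\}$, the variance formula for Poisson sums gives
$$
\mathrm{Var}\int h\,d\nu_n\leq n^{2N}L^{-(MN+1)\delta}\int h^2\,d\nu .
$$
These variances are summable for the integrand in (c), cut off at $n^2$, whose integral with respect to $\nu$ is at most $C_A\eta^{2-\gamma}$. This proves (c).

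Only $CL^{MN\delta}$ cubes contribute to the sum in (d). By the variance bound and the Cauchy--Schwarz inequality, this sum has expectation at most $Cn^NL^{-\delta/2}$. Hence (d) holds almost surely for a countable dense set of continuous functions on the compact set $H_\eta\cap\{\min(|x|,|x'|)\leq A\}$, including $h=1$. The masses $\nu_n(H_\eta)$ are then bounded, and (d) extends to every continuous $h$.
\end{proof}

\appendix
\section{Estimates on the network}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:poinc}]
Let $\omega$ be a smooth probability density supported in $B_{1/2}$, and set
$$
\tilde u(x)=\lambda(x)^{-N}\int\omega\Big(\frac{y-x}{\lambda(x)}\Big)u(y)\,dy .
$$
The kernel has integral $1$ in $y$, and its gradient in $x$ is bounded by $C\lambda(x)^{-N-1}$. Hence
$$
\lambda(x)|\na\tilde u(x)|^2+\frac{|\tilde u(x)-u(x)|^2}{\lambda(x)}\leq\frac C{\lambda(x)^{N+1}}\int_{|y-x|\leq\lambda(x)/2}|u(y)-u(x)|^2\,dy .
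$$
On this ball $\lambda$ lies between $\lambda(x)/2$ and $3\lambda(x)/2$, so $\tau(x,y)\leq1$ and $K(x,y)\geq c\lambda(x)^{-N-1}$. This gives (i).

Sliding a ball along $[x,x']$, we get $|\tilde u_{x,w}-\tilde u_{x',w}|\leq Cw^{1-N}\int_D|\na\tilde u|$, where $|D|\leq C(|x-x'|+w)w^{N-1}$. Poincar\'e's inequality in $B(x',w/2)$ gives $|\tilde u_{x',w}-\tilde u_{x',w'}|^2\leq Cw^2w'^{-N}\int_D|\na\tilde u|^2$. Since $\int_D|\na\tilde u|^2\leq4I(D)/w$, (ii) follows.

For (iii), let $D$ be a cube of side at most $C_r2^k$, made of cells of $Z_k$ and containing $B(a,r2^k)$. Let $I^*$ be the value of $I$ on the $N2^k$-neighborhood of $D$. For $0\leq i\leq k$, let $m_i$ be the function equal to $\tilde u_{a',w_i}$ on each cell $a'+[0,2^i)^N$, $a'\in Z_i$. As $\lambda\geq1$ and $w_0=1$, the usual Poincar\'e inequality gives $\|\tilde u-m_0\|_{L^2(D)}^2\leq CI^*$.

A point of $Z_i$ is joined to the corner of its cell in $Z_{i+1}$ by at most $N$ edges of $Z_i$. The neighborhoods of these edges have bounded overlap, since $w_i\leq2^i$. Applying (ii) along the edges and then at the corner, we obtain
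$$
\|m_i-m_{i+1}\|^2_{L^2(D)}\leq C\,2^{iN}\,2^iw_i^{-N}I^*=C\,2^{iz}I^* .
$$
In the same way, the edges of $Z_k$ give $\|m_k-\tilde u_{a,w_k}\|^2_{L^2(D)}\leq C_r2^{kz}I^*$. We add up the norms, which are bounded by a geometric series, and recall that $2^{k(z-N)}=2^k/w_k^N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:escape}]
We take the network of exponent $z=\gamma_*$ alone, so that $w_k=2^{k\beta}$. The probability that the origin lies within distance $w_k$, or $w_k/2$, of an edge of $Z_k$ is comparable to $(w_k/2^k)^{N-1}=w_k^{1-\alpha}$. So $\PP(\lambda(0)\geq t)$ is comparable to $t^{1-\alpha}$ for $t\geq1$. The upper bound on $T$ follows from (\ref{eq:tail}). The lower bound holds because $\lambda(0)\geq2r$ implies $\tau(0,rv)\leq1$.

Let $\gamma>\gamma_*$ and $\psi\geq0$. Choose $k$ with $1\leq\eps2^k<2$, and let $a$ be a point of $Z_k$ nearest to the origin. By Lemma \ref{lem:poinc} and (\ref{eq:energy}), for each $r$ the mean of $|\tilde u-\tilde u_{a,w_k}|^2$ over $B(a,r2^k)$ is at most $C_r\eps^{\gamma-\gamma_*}$. The proof of (\ref{eq:loc}) applies to this medium as well. Hence $u(\cdot/\eps)-\tilde u_{a,w_k}\to0$ in $L^2_{loc}(\RR^N)$. Since $u(\cdot/\eps)$ is bounded in $L^1(\RR^N)$, the constants $\tilde u_{a,w_k}$ must tend to zero. Thus $\int_0^\infty\psi\rho^\eps\,dt\to0$ in $L^1_{loc}(\RR^N)$, and the result follows because $\rho^\eps\geq0$.
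\end{proof}

\end{document}
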